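\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Steklov eigenvalues as global minimizers]{Neumann to Steklov eigenvalues: global minimality and monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any dimension and for any index, the Steklov eigenvalues of a ball lie strictly below the Neumann eigenvalues of every radially nondecreasing density with the same total mass. For the boundary layer densities of Lamberti and Provenzano, the branches issuing from the Steklov eigenvalues are globally increasing and are analytic at the limiting problem. On an arbitrary smooth domain the Steklov eigenvalues are global minimizers along the boundary layer family, with finitely many exceptions. Exceptions do occur, even for convex domains.
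\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set of class $C^\infty$. Fix $M>0$ and set $\rho=M/|\partial\Omega|$. We denote by $0=\mu_0<\mu_1\le\mu_2\le\cdots$ the eigenvalues, repeated according to multiplicity, of the Steklov problem
\begin{equation}\label{Ste}
\left\{\begin{array}{ll}
\Delta u=0,&{\rm in}\ \Omega,\\
\frac{\partial u}{\partial\nu}=\mu\rho u,&{\rm on}\ \partial\Omega .
\end{array}\right.
\end{equation}
Here the mass $M$ sits on the boundary. If it is distributed in $\Omega$ with a density $w\ge0$, one obtains the Neumann problem
\begin{equation}\label{Neu}
\left\{\begin{array}{ll}
-\Delta u=\lambda wu,&{\rm in}\ \Omega,\\
\frac{\partial u}{\partial\nu}=0,&{\rm on}\ \partial\Omega,
\end{array}\right.
\end{equation}
with eigenvalues $0=\lambda_0[w]<\lambda_1[w]\le\cdots$. The two problems are connected by the densities
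\begin{equation}\label{dens}
\rho_\eps=\eps+\frac{M-\eps|\Omega|}{|A_\eps|}\,\chi_{A_\eps},\qquad A_\eps=\{x\in\Omega:\ {\rm dist}(x,\partial\Omega)<\eps\}.
\end{equation}
Indeed, $\rho_\eps$ has mass $M$ and, writing $\lambda_k(\eps)=\lambda_k[\rho_\eps]$, one has
\begin{equation}\label{conv}
\lambda_k(\eps)\to\mu_k,\quad{\rm as}\ \eps\to0,
\end{equation}
for every $k$; see \cite{arr,lapro0}.

If $\Omega$ is the unit ball $B$, of measure $\omega_N$, the distinct eigenvalues of \eqref{Ste} are $\Lambda_l=l/\rho$, $l\in\mathbb N$. In this case Lamberti and Provenzano \cite{lapro} proved that, for $\mu_k=\Lambda_l$, the function $\lambda_k(\cdot)$ is of class $C^1$ near zero and
\begin{equation}\label{LP}
\lambda_k(\eps)=\Lambda_l+\left(\frac{2l\Lambda_l}{3}+\frac{2\Lambda_l^2}{N(2l+N)}\right)\eps+o(\eps).
\end{equation}
Hence, for $k\ge1$, $\lambda_k(\eps)$ is increasing and larger than $\mu_k$ on some interval $]0,\delta_k[$. They also asked what happens for more general densities. Dalla Riva and Provenzano \cite{dapro} computed $\lambda_k'(0)$ for simple eigenvalues of planar domains. Recently Bisterzo, Ognibene, Roychowdhury and Siclari \cite{bors} obtained the first order term for the density $\eps^{-1}\chi_{A_\eps}$ on $C^{1,1}$ domains, for any dimension and multiplicity. All these results concern a fixed index $k$ and the limit $\eps\to0$.

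In this paper we obtain results which are global in $\eps$ and uniform in $k$. The main one (Theorem~\ref{main}) states that in the ball
\begin{equation}\label{intromain}
\lambda_k[w]>\mu_k\quad\text{for all }k\ge1\text{ and all radially nondecreasing $w$ of mass $M$.}
\end{equation}
By \eqref{conv} the bound is optimal for each $k$. It applies to $\rho_\eps$ for all $\eps\in\,]0,1[$ with $\eps\le M/\omega_N$, and this last restriction cannot be dropped. In the same range, the branch issuing from each $\Lambda_l$, $l\ge1$, is strictly increasing. Moreover, \eqref{LP} is the beginning of a convergent power series, whose next term we compute (Theorem~\ref{branch}).

For a general domain we prove (Theorem~\ref{general}) that there exist $k_0$ and $c>0$ such that
\begin{equation}\label{introgen}
\lambda_k(\eps)\ge\bigl(1+c\min\{1,\eps\mu_k\}\bigr)\mu_k
\end{equation}
for all $k\ge k_0$ and all $\eps$, up to the inradius, for which $\rho_\eps\ge0$. One cannot always take $k_0=1$: there are domains, convex if $N\ge3$, for which $\lambda_1(\eps)<\mu_1$ for all small $\eps$ (Theorem~\ref{counter}). This should be compared with \cite{bors}, where the mass is not kept fixed and the first order term is positive on every convex domain. We do not know whether $k_0=1$ is allowed for planar convex domains; see \cite{hemi} for the related comparison of $\mu_1$ with the first Neumann eigenvalue for constant density.

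The difficulty in \eqref{intromain} is that problem \eqref{Neu} has modes which oscillate in the radial direction. They have no Steklov counterpart, and they cross the branches issuing from the $\Lambda_l$ (see the figures in \cite{lapro}), which pushes the ordered eigenvalues down. We show that these modes can appear below a given level only after a sufficient number of the branches have risen above it. To count them we pass to the variable $-\log|x|$ and use the sharp one-dimensional inequality of Hundertmark, Lieb and Thomas \cite{hlt}, together with Bargmann's bound \cite{barg}. This way of counting comes from the theory of Schr\"odinger operators with central potentials, see \cite{ggm,ckmw}.

Section~\ref{sec:ball} deals with the ball; the estimates for the oscillating modes are postponed to Subsection~\ref{sec:est}. General domains are treated in Section~\ref{sec:gen}. The Appendix contains three auxiliary inequalities.

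\section{Global behavior of Neumann eigenvalues}\label{sec:ball}

In this section $\Omega=B$ and $r=|x|$. We denote by $\mathcal W$ the set of nonnegative radial densities $w=w(r)$ which are nondecreasing on $[0,1[$ and have mass $M$, that is, $\int_0^1wr^{N-1}dr=\rho$. Such densities may vanish near $r=0$ and be unbounded near $r=1$. Since the traces on the spheres of radius $r\in[1/2,1]$ are uniformly bounded on $H^1(B)$, the form $\int_Bwu^2dx$ is compact on $H^1(B)$, and the eigenvalues are given by the Min-Max Principle.

Separating variables, with a spherical harmonic of order $l$, we are led to
\begin{equation}\label{radial}
(r^{N-1}f')'=r^{N-3}\bigl(l(l+N-2)-\lambda r^2w\bigr)f .
\end{equation}
The regular solution of \eqref{radial} is the one with $f\sim r^l$ as $r\to0$. The condition $f'(1)=0$ selects a sequence $\lambda_{l,0}<\lambda_{l,1}<\cdots$, and $\lambda_{l,n}$ is increasing in $l$. The spectrum of \eqref{Neu} consists of the numbers $\lambda_{l,n}$, each repeated $d_l$ times, where $d_l$ is the dimension of the space of spherical harmonics of order $l$. We call $\lambda_{l,n}$ a \emph{higher mode} if $n\ge1$. The sequence $d_l$ is nondecreasing. We set $E(l)=d_0+\dots+d_{l-1}$ and recall that
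\begin{equation}\label{dim}
d_{l+1}=\frac{2l+N}{l+1}\binom{l+N-2}{N-2},\qquad E(l+1)=\frac{2l+N-1}{N-1}\binom{l+N-2}{N-2}.
\end{equation}

Dividing $w$ by $\rho$ multiplies all eigenvalues by $\rho$. Thus in the lemmas of this section and in Proposition~\ref{count} we assume that $w\in\mathcal W$ and $\rho=1$.

\begin{lem}\label{principal}
Let $l\ge1$ and let $f$ be the positive eigenfunction associated with $\lambda_{l,0}$. Then $f'>0$ on $]0,1[$ and
\begin{equation}\label{moment}
l<\lambda_{l,0}\int_0^1wr^{l+N-1}dr<\lambda_{l,0}.
\end{equation}
\end{lem}

\begin{proof}
The function $r^{N-1}f'$ vanishes at $0$ and at $1$. By \eqref{radial} and the monotonicity of $w$, it first increases and then decreases strictly. Hence it is positive. Green's formula for $f$ and $r^l$ gives $lf(1)=\lambda_{l,0}\int_0^1wfr^{l+N-1}dr$, and \eqref{moment} follows since $f<f(1)$.
\end{proof}

The next lemma uses the classical raising and lowering operators, as in the level ordering theorems of \cite{bgm}.

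\begin{lem}\label{order}
For all $l\ge0$ we have $\lambda_{l+1,0}<\lambda_{l,1}$.
\end{lem}

\begin{proof}
Let $\lambda=\lambda_{l+1,0}$, let $g>0$ be the corresponding eigenfunction, and let $f$ be the regular solution of \eqref{radial} with parameters $l,\lambda$. Set
$$
h=g'+\frac{l+N-1}{r}g,\qquad F=f'-\frac lrf .
$$
Then $h>0$ by Lemma~\ref{principal}. The equations for $g$ and $f$ read $h'-\frac lrh=-\lambda wg$ and $F'+\frac{l+N-1}{r}F=-\lambda wf$. It follows that
$$
(r^{N-1}hF)'=-\lambda wr^{N-1}(gF+hf)=-\lambda w\,(r^{N-1}gf)'.
$$
If $f$ had a first zero $r_1\in\,]0,1[$, an integration by parts would give
$$
r_1^{N-1}h(r_1)f'(r_1)=\lambda\int_{]0,r_1[}r^{N-1}gf\,dw(r)\ge0,
$$
whereas $f'(r_1)<0$. Thus $f>0$ on $]0,1[$. The eigenfunction associated with $\lambda_{l,1}$ changes sign, so $\lambda<\lambda_{l,1}$ by Sturm's comparison theorem.
\end{proof}

We now fix an integer $L\ge1$ and introduce the notation
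\begin{equation}\label{notation}
\begin{gathered}
a=\frac{N-2}2,\qquad m=\max\{l:\lambda_{l,0}\le L\},\qquad K=L-m,\\
p=\max\{n:\lambda_{0,n}\le L\},\qquad l_n=\max\{l:\lambda_{l,n}\le L\},\quad n=1,\dots,p .
\end{gathered}
\end{equation}
By \eqref{moment} we have $K\ge1$. By Lemma~\ref{order} we have $l_n\le m-1$; in particular $m\ge1$ if $p\ge1$.

\begin{prop}\label{count}
Problem \eqref{Neu} has at most $E(L)$ eigenvalues in $[0,L]$, counted with multiplicity.
\end{prop}

\begin{proof}
The number in question is $E(m+1)+\Sigma$, where $\Sigma=\sum_{n=1}^pE(l_n+1)$. Since $E(L)-E(m+1)\ge(K-1)d_{m+1}$, it suffices to prove that
\begin{equation}\label{goal}
\Sigma\le(K-1)\,d_{m+1}.
\end{equation}
This is obvious if $p=0$. If $p\ge1$, then by Lemmas~\ref{six}, \ref{sums} and \ref{gap} below
\begin{equation}\label{four}
L\ge6,\qquad K\ge2,\qquad p<\frac{N+m}{2m}K,\qquad2\sum_{n=1}^p(l_n+a)<\frac{N(m+N-2)}{2m}K .
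\end{equation}
Note that $K\ge5$ if $m=1$.

{\it Case $N=2$.} Here $\Sigma=p+2\sum l_n$ and $d_{m+1}=2$. If $m\ge2$, the integers $p$ and $2\sum l_n$ are both smaller than $K$, so $\Sigma\le2(K-1)$. If $m=1$, all the $l_n$ vanish and $\Sigma=p<3K/2\le2(K-1)$.

{\it Case $N\ge3$.} By \eqref{dim},
$$
e_l:=\frac{E(l+1)}{2(l+a)}=\frac1{N-1}\cdot\frac{2l+N-1}{2l+N-2}\binom{l+N-2}{N-2}.
$$
This sequence is nondecreasing. Indeed, setting $x=2l+N$ we have $x(x-1)\ge2(l+2)$, hence
$$
\frac{e_{l+1}}{e_l}=\frac{l+N-1}{l+1}\left(1-\frac2{x(x-1)}\right)\ge\frac{l+2}{l+1}\left(1-\frac1{l+2}\right)=1 .
$$
Using $l_n\le m-1$, \eqref{four} and \eqref{dim} we get
$$
\Sigma\le e_{m-1}\frac{N(m+N-2)}{2m}K=\frac{\vartheta K}2\,d_{m+1},\qquad
\vartheta=\frac N{N-1}\cdot\frac{2m+N-3}{2m+N-4}\cdot\frac{m+1}{2m+N}.
$$
If $N\ge4$, then $\vartheta\le\frac43\cdot\frac32\cdot\frac12=1$. If $N=3$ and $m\ge2$, then $\vartheta=\frac{3m(m+1)}{(2m-1)(2m+3)}<1$. In both cases \eqref{goal} follows from $K\ge2$. If $N=3$ and $m=1$, then $\vartheta=6/5$ and \eqref{goal} follows from $K\ge5$.
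\end{proof}

We can now prove the main result. From here on, in the theorems, $\rho$ is again arbitrary.

\begin{thm}\label{main}
Let $N\ge2$, $M>0$ and $\Omega=B$. Then
$$
\lambda_k[w]>\mu_k\qquad\text{for all }w\in\mathcal W\text{ and all }k\ge1 .
$$
Moreover, $\inf_{w\in\mathcal W}\lambda_k[w]=\mu_k$.
\end{thm}

\begin{proof}
We may assume that $\rho=1$. Then $L=\mu_k$ is a positive integer and $k\ge E(L)$. If $\lambda_k[w]\le L$, there are at least $k+1>E(L)$ eigenvalues in $[0,L]$, contrary to Proposition~\ref{count}. The last assertion follows from \eqref{conv}, since $\rho_\eps\in\mathcal W$ for small $\eps$.
\end{proof}

By \eqref{dens}, $\rho_\eps\in\mathcal W$ exactly when $\eps$ belongs to $\mathcal I=\{\eps\in\,]0,1[\,:\eps\le M/\omega_N\}$. This is the whole of $]0,1[$ if $M\ge\omega_N$.

\begin{corol}\label{cor}
For all $k\ge1$ and all $\eps\in\mathcal I$ we have $\lambda_k(\eps)>\mu_k$.
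\end{corol}

\begin{rem}\rm
The condition $\eps\le M/\omega_N$ cannot be omitted. Take $R=1-\eps$ small and $M=2\eps\omega_NR^N$, so that $\rho_\eps>0$ and half of the mass lies in $\{r<R\}$. Let $u$ be the capacitary potential of $\{r\le R\}$ in $\{r<\sqrt R\}$, extended by zero. As $R\to0$, its Dirichlet integral tends to $0$ and its variance with respect to $M^{-1}\rho_\eps dx$ tends to $1/4$. Hence $M\lambda_1(\eps)\to0$, while $M\mu_1=|\partial B|$.
\end{rem}

We turn to the single branches. We write $\Lambda_l(\eps)$ for the eigenvalue $\lambda_{l,0}$ of the density $\rho_\eps$, and set $\Lambda_l(0)=\Lambda_l$.

\begin{thm}\label{branch}
Let $l\ge1$ and $D=2l+N$.
\begin{enumerate}
\item[(i)] The function $\Lambda_l(\cdot)$ is strictly increasing on $\{0\}\cup\mathcal I$. In particular, so is $\lambda_1(\cdot)=\dots=\lambda_N(\cdot)=\Lambda_1(\cdot)$.
\item[(ii)] If $\mu_k=\Lambda_l$ and $\eps$ is small enough, then $\lambda_k(\eps)=\Lambda_l(\eps)$ is the sum of a convergent power series $\Lambda_l+c_1\eps+c_2\eps^2+\cdots$, where
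\begin{gather*}
c_1=\frac{2l\Lambda_l}3+\frac{2\Lambda_l^2}{ND},\\
c_2=\left(\frac{4l^2}{45}-\frac{(N-3)l}6\right)\Lambda_l+\frac{2\Lambda_lc_1}{ND}-\frac{4\Lambda_l^2}{3D}-\frac{\Lambda_l^3}{lD^2(D+2)} .
\end{gather*}
\end{enumerate}
\end{thm}

\begin{proof}
(i) The value of $\rho_\eps$ in the layer is
$$
\tilde\rho_\eps=\eps+\frac{M/\omega_N-\eps}{1-(1-\eps)^N},
$$
and differentiation shows that it is decreasing on $\mathcal I$. Let $Q_\eps(r)=\int_0^r\rho_\eps s^{N-1}ds$. Since $\tilde\rho_\eps\ge\eps$, we have
$$
NQ_\eps(r)=\max\{\eps r^N,\ N\rho-\tilde\rho_\eps(1-r^N)\}.
$$
Thus $Q_\eps<Q_{\eps'}$ on $]0,1[$ if $\eps<\eps'$. Let $f$ be the positive eigenfunction associated with $\Lambda_l(\eps')$. By Lemma~\ref{principal},
$$
\int_0^1f^2\,dQ_\eps-\int_0^1f^2\,dQ_{\eps'}=\int_0^1(f^2)'(Q_{\eps'}-Q_\eps)\,dr>0 .
$$
Using $f$ as a test function we get $\Lambda_l(\eps)<\Lambda_l(\eps')$. Moreover $\Lambda_l<\Lambda_l(\eps)$ by \eqref{moment}. By Lemma~\ref{order}, $\Lambda_1(\eps)$ is the first positive eigenvalue.

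(ii) For $y=rf'/f$, equation \eqref{radial} becomes
\begin{equation}\label{ric}
ry'=l(l+N-2)-(N-2)y-y^2-\lambda\rho_\eps r^2 .
\end{equation}
For $r\le1-\eps$ the regular solution corresponds to $y=l-Z(\lambda\eps r^2)$, where
$$
Z(s)=\frac{\sqrt s\,J_{l+a+1}(\sqrt s)}{J_{l+a}(\sqrt s)}=\frac sD+\frac{s^2}{D^2(D+2)}+\cdots
$$
is analytic near $0$. In the layer we set $r=1-\eps\xi$ and $Y(\xi)=y(r)$. Then \eqref{ric} and the Neumann condition give
\begin{equation}\label{layer}
Y'=\lambda\eps\tilde\rho_\eps r+\frac\eps r\bigl(Y^2+(N-2)Y-l(l+N-2)\bigr),\qquad Y(0)=0 .
\end{equation}
The function $\eps\tilde\rho_\eps$ is analytic at $\eps=0$, with value $\rho$. Hence $Y$ is analytic in $(\lambda,\eps)$ near $(\Lambda_l,0)$, uniformly for $\xi\in[0,1]$, and $Y=\lambda\rho\xi$ for $\eps=0$. The matching condition
$$
Y(1)-l+Z\bigl(\lambda\eps(1-\eps)^2\bigr)=0
$$
reduces to $\lambda\rho-l=0$ for $\eps=0$. By the Implicit Function Theorem it has an analytic solution $\lambda=\Lambda_l+c_1\eps+\cdots$. As $y$ is finite, the corresponding eigenfunction is positive, so this solution is $\Lambda_l(\eps)$. By \eqref{conv} exactly $d_l$ eigenvalues tend to $\Lambda_l$, hence they all coincide with $\Lambda_l(\eps)$ for small $\eps$.

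By \eqref{ric}, $(r^{N-2}(l-y))'=\lambda\rho_\eps r^{N-1}-r^{N-3}(l^2-y^2)$. This yields the identity
\begin{equation}\label{exact}
\rho\Lambda_l(\eps)=l+\int_0^1r^{N-3}(l^2-y^2)\,dr .
\end{equation}
By the expansion of $Z$, the interval $]0,1-\eps[$ contributes to the integral
$$
\frac{2l\Lambda_l}{ND}\eps+\left(\frac{2lc_1}{ND}-\frac{2l\Lambda_l}D-\frac{\Lambda_l^2}{D^2(D+2)}\right)\eps^2+O(\eps^3).
$$
In the layer, $Y=l\xi+\eps Y_1+O(\eps^2)$. By \eqref{layer} and the matching condition, $Y_1''=(N-3)l+2l^2\xi$, $Y_1(0)=0$ and $Y_1(1)=-\Lambda_l/D$. Therefore
$$
Y_1=\frac{(N-3)l}2(\xi^2-\xi)+\frac{l^2}3(\xi^3-\xi)-\frac{\Lambda_l}D\xi,
$$
and the layer contributes
$$
\frac{2l^2}3\eps+\left(\frac{4l^3}{45}-\frac{(N-3)l^2}6+\frac{2l\Lambda_l}{3D}\right)\eps^2+O(\eps^3).
$$
Inserting both contributions in \eqref{exact} and using $1/\rho=\Lambda_l/l$, we find $c_1$ and $c_2$.
\end{proof}

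\subsection{Estimates for the higher modes}\label{sec:est}

It remains to prove \eqref{four}. We assume that $\rho=1$ and $p\ge1$, we keep the notation \eqref{notation}, and we set $q=Lw$.

\begin{lem}\label{six}
We have $\lambda_{0,1}\ge\frac{(N+2)(N+10)}{4N}>5$. In particular $L\ge6$.
\end{lem}

\begin{proof}
Let $\lambda=\lambda_{0,1}$ and let $f$ be a corresponding eigenfunction. On the interval where $w>0$ we use the variable $R\in\,]0,1[$ defined by $R^N=\int_0^rws^{N-1}ds$. Since $w$ is nondecreasing, $R\le r$ and $NR^N\le r^Nw(r)$. The second inequality means that $dr/dR\le r/R$. The function $P(R)=r^{N-1}f'(r)$ satisfies $P(0)=P(1)=0$ and $P'=-N\lambda R^{N-1}f$, while $f'=0$ where $w=0$. Hence
\begin{multline*}
\frac1{N\lambda}\int_0^1P'^2R^{1-N}dR=\lambda\int_0^1wf^2r^{N-1}dr=\int_0^1f'^2r^{N-1}dr\\
=\int_0^1P^2r^{1-N}\frac{dr}{dR}\,dR\le\int_0^1P^2R^{1-N}dR .
\end{multline*}
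Write $P=R^N\psi$. Then $\psi$ and $R\psi'$ are bounded, $\psi(1)=0$, and after an integration by parts the previous inequality becomes
$$
\int_0^1\psi'^2R^{N+1}dR\le N\lambda\int_0^1\psi^2R^{N+1}dR .
$$
Thus $N\lambda$ is at least the first Dirichlet eigenvalue of the unit ball of $\mathbb R^{N+2}$, and Lemma~\ref{lorch} applies. Finally, $(N+2)(N+10)-20N=(N-4)^2+4>0$.
\end{proof}

Since $\int_0^1qr^{N-1}dr=L$ and $\lambda_{m,0}\le L$, inequality \eqref{moment} with $l=m$ gives
\begin{equation}\label{key}
\int_0^1qr^{N-1}(1-r^m)\,dr<K .
\end{equation}
The remaining estimates all derive from \eqref{key}. We denote by $\theta_1<\theta_2<\cdots$ the eigenvalues of \eqref{radial} for $l=0$ with the condition $f(1)=0$. By the Min-Max Principle, $\theta_n\le\lambda_{0,n}$.

\begin{lem}\label{sums}
We have
$$
p<\frac{N+m}{2m}K\qquad\text{and}\qquad2\sum_{n=1}^p(l_n+a)<\frac{N(m+N-2)}{2m}K .
$$
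\end{lem}

\begin{proof}
Let $G(r)=\int_r^1s^{1-N}ds$, so that $\int_0^1Gr^{N-1}dr=\frac1{2N}$. The quotient $G(r)/(1-r^m)$ is decreasing, because numerator and denominator vanish at $r=1$ and the quotient of their derivatives is decreasing. The function $q$ is nondecreasing. We apply Chebyshev's integral inequality with the measure $r^{N-1}(1-r^m)dr$, whose total mass is $\frac m{N(N+m)}$. By \eqref{key} we get
\begin{equation}\label{cheb}
\int_0^1qGr^{N-1}dr<\frac{N+m}{2m}K .
\end{equation}
The Green function of the radial Dirichlet problem is $G(\max\{r,s\})$. Computing the trace of the Green operator, as in \cite{barg}, we obtain
$$
p\le\sum_{n\ge1}\frac L{\theta_n}=\int_0^1qGr^{N-1}dr,
$$
which proves the first inequality.

The second one is trivial if all the numbers $l_n+a$ vanish, so we assume that $l_1+a>0$. Set $r=e^{-t}$, $v(t)=r^af(r)$ and $V(t)=r^2q(r)$. If $l+a>0$ and $f$ is a linear combination of regular solutions of order $l$, then $v\in H^1(0,\infty)$ and
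\begin{multline*}
\int_0^1\Bigl(f'^2+\frac{l(l+N-2)}{r^2}f^2-qf^2\Bigr)r^{N-1}dr\\
=\int_0^\infty\bigl(v'^2-Vv^2\bigr)dt-av(0)^2+(l+a)^2\int_0^\infty v^2dt .
\end{multline*}
If $\lambda_{l,n}\le L$, the left-hand side is nonpositive on a space of dimension $n+1$. Hence $\kappa_n\ge l+a$, in the notation of Lemma~\ref{half}. That lemma gives
$$
m+a+2\sum_{n=1}^p(l_n+a)<a+\int_0^\infty V\,dt=a+\int_0^1qr\,dr .
$$
Finally, $r=r^{N-1}+(N-2)Gr^{N-1}$, so by \eqref{cheb}
$$
\int_0^1qr\,dr-m\le K+\frac{(N-2)(N+m)}{2m}K=\frac{N(m+N-2)}{2m}K .\qedhere
$$
\end{proof}

\begin{lem}\label{gap}
We have $K\ge2$.
\end{lem}

\begin{proof}
Suppose that $K=1$. Then $m\ge5$ by Lemma~\ref{six}. Since $1\le p<\frac{N+m}{2m}$, we also have $N>m$. Let $\phi\in H^1_0(B)$ be radial and nonzero. For $s=e^{-T}\in\,]0,1[$ we set
$$
\mathcal E=\int_0^1\phi'^2r^{N-1}dr,\qquad A(s)=\int_s^1\phi^2r^{N-1}dr,\qquad I(s)=\int_s^1r^{N-1}(1-r^m)\,dr .
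$$
We claim that $A(s)\le I(s)\mathcal E$.

By Lemma~\ref{lorch}, $\mathcal E\ge(\frac{N^2}4+2N)A(s)$. Next, let $\psi(t)=r^{N/2}\phi(r)$ with $r=e^{-t}$. Then $\psi(0)=0$, $A(s)=\int_0^T\psi^2dt$ and
$$
\mathcal E\ge\int_s^1\phi'^2r^{N+1}dr=\int_0^T\Bigl(\psi'+\frac N2\psi\Bigr)^2dt\ge\Bigl(\frac{N^2}4+\frac{\pi^2}{4T^2}\Bigr)A(s).
$$
Taking the mean of the two bounds we get
\begin{equation}\label{mean}
\mathcal E\ge\Bigl(N+\frac{N^2}4+\frac{\pi^2}{8T^2}\Bigr)A(s).
\end{equation}
On the other hand, $I(s)=\int_0^Te^{-Nt}(1-e^{-mt})dt$ and $(1-e^{-mt})/t$ is decreasing. Thus, by Lemma~\ref{elem},
$$
\frac{I(s)}{I(0)}\ge\frac{\int_0^Tte^{-Nt}dt}{\int_0^\infty te^{-Nt}dt}=1-(1+NT)e^{-NT}\ge\frac{N^2T^2}{N^2T^2+3}.
$$
Since $I(0)=\frac m{N(N+m)}$, $m\ge5$ and $N\ge6$, it follows that
$$
\frac1{I(s)}\le N+\frac{N^2}m+\frac3{T^2}\Bigl(\frac1m+\frac1N\Bigr)\le N+\frac{N^2}5+\frac{11}{10T^2}.
$$
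As $11/10<\pi^2/8$, the claim follows from \eqref{mean}. By continuity it holds also for $s=0$.

Being nonnegative and nondecreasing, $q$ is a.e.\ the distribution function of a nonnegative measure $dq$ on $[0,1[$. By Fubini's Theorem and \eqref{key},
$$
\int_0^1q\phi^2r^{N-1}dr=\int A\,dq\le\mathcal E\int I\,dq=\mathcal E\int_0^1qr^{N-1}(1-r^m)\,dr<\mathcal E .
$$
Hence $\theta_1>L$, which contradicts $\theta_1\le\lambda_{0,1}\le L$.
\end{proof}

\section{The case of a general domain}\label{sec:gen}

Let $\Omega$ be as in the Introduction. We say that $\eps>0$ is \emph{admissible} if it does not exceed the inradius of $\Omega$ and $\rho_\eps\ge0$. We set
$$
\sigma=\rho\mu_k,\qquad w_\eps=\frac{\rho_\eps}\rho,\qquad\cD(u)=\int_\Omega|\nabla u|^2dx,\qquad S(u)=\int_{\partial\Omega}u^2 .
$$
Thus $\lambda_k[w_\eps]=\rho\lambda_k(\eps)$. The letter $C$ denotes constants depending only on $\Omega$ and $M$. In the normal coordinates $(y,t)\mapsto y-t\nu(y)$ near $\partial\Omega$, the Euclidean metric differs from the product metric by $O(t)$. In particular, for small $\eps$,
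\begin{equation}\label{wbound}
w_\eps\le C\eps+\frac{1+C\eps}\eps\chi_{A_\eps}.
\end{equation}

We shall use Weyl's laws in the following forms. Let $W=\omega_{N-1}|\partial\Omega|/(2\pi)^{N-1}$. Then $k\sim W\sigma^{N-1}$ as $k\to\infty$ (see \cite{gipo}). The number $n_\partial(\kappa)$ of Laplace-Beltrami eigenvalues of $\partial\Omega$ below $\kappa^2$ is asymptotic to $W\kappa^{N-1}$. For a bounded weight $w\ge0$, the number of eigenvalues of \eqref{Neu} below $s$ is asymptotic to $(2\pi)^{-N}\omega_Ns^{N/2}\int_\Omega w^{N/2}dx$ (see \cite{biso}).

We treat separately the regimes where $\eps\sigma$ is small and where it is not.

\begin{lem}\label{low}
There exist $\tau_0>0$ and $k_1$ such that $\lambda_k[w_\eps]\ge(1+\eps\sigma/12)\sigma$ whenever $k\ge k_1$ and $\eps\sigma\le\tau_0$.
\end{lem}

\begin{proof}
We set $\tau=\eps\sigma$ and assume that $\sigma\ge1$, so that $\eps\le\tau\le\tau_0$ is small.

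{\it Step 1.} Let $h\in H^1(\Omega)$ be harmonic and let $S_t$ be the integral of $h^2$ over the surface at distance $t$ from $\partial\Omega$. For small $t$, Green's formula gives $\frac{d}{dt}S_t\le CS_t-2\int_{\Omega\setminus A_t}|\nabla h|^2dx$. Integrating twice we get
\begin{equation}\label{harm}
\frac1\eps\int_{A_\eps}h^2dx\le(1+C\eps)S(h)-\eps\int_{\Omega\setminus A_\eps}|\nabla h|^2dx .
\end{equation}
We also have $\int_\Omega h^2dx\le CS(h)$. To see this, apply Green's formula to the subharmonic function $h^2$ and to the solution of $-\Delta\psi=1$ which vanishes on $\partial\Omega$.

{\it Step 2.} Assume that the trace of $h$ is orthogonal to the first $k$ Steklov eigenfunctions. Expanding in eigenfunctions, write $h=h_1+h_2$, where $h_1$ collects the terms with $\rho\mu_j\le2\sigma$. Then
$$
\sigma S(h)\le\cD(h)-\tfrac12\cD(h_2),\qquad S(\partial_\nu h_1)\le2\sigma\cD(h_1).
$$
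For a smooth vector field $X$ equal to $\nu$ on $\partial\Omega$, Rellich's identity reads
$$
\int_{\partial\Omega}\bigl(|\nabla h_1|^2-2(\partial_\nu h_1)^2\bigr)=\int_\Omega\bigl(|\nabla h_1|^2\,{\rm div}X-2\,DX\,\nabla h_1\cdot\nabla h_1\bigr)dx .
$$
Hence $S(|\nabla h_1|)\le C\sigma\cD(h_1)$. Applying \eqref{harm} to the derivatives of $h_1$, we deduce that
$$
\int_{A_\eps}|\nabla h|^2dx\le2\int_{A_\eps}|\nabla h_1|^2dx+2\cD(h_2)\le C\tau\cD(h)+2\cD(h_2).
$$
We now apply \eqref{harm} to $h$. If $\tau_0$ is small enough, we obtain
\begin{align*}
\frac\sigma\eps\int_{A_\eps}h^2dx&\le(1+C\eps-\tau+C\tau^2)\cD(h)-\bigl(\tfrac12-2\tau\bigr)\cD(h_2)\\
&\le\bigl(1+C\eps-\tfrac56\tau\bigr)\cD(h).
\end{align*}

{\it Step 3.} The functions $u=h+v$, with $h$ as in Step 2 and $v\in H^1_0(\Omega)$, form a subspace of $H^1(\Omega)$ of codimension $k$, and $\cD(u)=\cD(h)+\cD(v)$. By Step 1 and the Poincar\'e inequality,
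$$
\eps\sigma\int_\Omega u^2dx\le C\eps\cD(h)+C\tau\cD(v).
$$
The Cauchy-Schwarz inequality along the normals gives
$$
\frac\sigma\eps\int_{A_\eps}v^2dx\le(1+C\eps)\frac\tau2\cD(v).
$$
We combine these bounds with Step 2, \eqref{wbound} and $u^2\le(1+\frac{2\tau}3)h^2+(1+\frac3{2\tau})v^2$, and find
$$
\sigma\int_\Omega w_\eps u^2dx\le\Bigl(1+C\eps-\frac\tau6\Bigr)\cD(h)+\Bigl(\frac34+C\tau\Bigr)\cD(v).
$$
If $\sigma\ge12C$ and $\tau_0$ is small, the right-hand side is at most $(1-\tau/12)\cD(u)$. The Min-Max Principle concludes the proof.
\end{proof}

\begin{lem}\label{high}
Given $\tau_0>0$, there exist $\delta,\eps_0>0$ and $k_2$ such that $\lambda_k[w_\eps]\ge(1+\delta)\sigma$ whenever $k\ge k_2$, $\eps\le\eps_0$ and $\eps\sigma\ge\tau_0$.
\end{lem}

\begin{proof}
Let $\delta\in\,]0,1[$ be a number to be chosen, and set $s=(1+\delta)^4\sigma$. Constants denoted by $C_\delta$ may depend also on $\delta$ and $\tau_0$. We assume that $\eps\le1\le\sigma$.

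{\it Step 1.} We multiply $u\in H^1(\Omega)$ by a cut-off function of $t$, equal to $1$ near $t=0$ and supported in a sufficiently thin collar depending on $\delta$. In normal coordinates this gives a function $U$ on the cylinder $\Gamma=\partial\Omega\times\,]0,\infty[$, endowed with the product metric. For $\eps$ small depending on $\delta$,
\begin{gather*}
\int_\Gamma|\nabla U|^2\le(1+\delta)\cD(u)+C_\delta\int_\Omega u^2dx,\\
\int_\Omega w_\eps u^2dx\le\frac{1+\delta}\eps\int_{\{t<\eps\}}U^2+C\eps\int_\Omega u^2dx .
\end{gather*}
Let $n_1$ be the number of negative eigenvalues of the form $\int_\Gamma|\nabla U|^2-\frac s\eps\int_{\{t<\eps\}}U^2$. This form is nonnegative for all $u$ in a subspace of codimension at most $n_1$. On this subspace
$$
\frac s{1+\delta}\int_\Omega w_\eps u^2dx\le(1+\delta)\cD(u)+C_\delta(1+\eps\sigma)\int_\Omega u^2dx .
$$
By Weyl's law for the Neumann Laplacian, the last term is at most $\delta\cD(u)$ if we impose $n_2\le C_\delta(1+\eps\sigma)^{N/2}$ further linear conditions. Hence $\lambda_{n_1+n_2}[w_\eps]\ge s(1+\delta)^{-3}=(1+\delta)\sigma$. It remains to prove that $n_1+n_2\le k$.

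{\it Step 2.} Let $\kappa_n$ be the numbers in Lemma~\ref{half} for $V=\frac s\eps\chi_{]0,\eps[}$ and $a=0$. By Neumann bracketing at $t=\eps$, there are at most $1+\sqrt{\eps s}/\pi$ of them. By separation of variables, $n_1=\sum_nn_\partial(\kappa_n)$. The ground state is $\cos(\theta t/\eps)$ for $t<\eps$, where $\theta\in\,]0,\pi/2[$ and
$$
\eps s=\frac{\theta^2}{\cos^2\theta},\qquad\frac{\kappa_0}s=\frac{\sin2\theta}{2\theta}.
$$
Since $\eps s\ge\tau_0$, we have $\kappa_0\le(1-2\beta)s$ with $\beta>0$ depending only on $\tau_0$. By Lemma~\ref{half},
$$
\sum_n\kappa_n\le\frac{s+\kappa_0}2\le(1-\beta)s .
$$
We choose $\delta$ so that $(1+\delta)^6(1-\beta)\le1$. Then $\sum_n\kappa_n^{N-1}\le(1+\delta)^{-2}\sigma^{N-1}$. Since $n_\partial(\kappa)\le(1+\delta)W\kappa^{N-1}+C_\delta$ and $\eps\sigma\ge\tau_0$, we get
$$
n_1+n_2\le\frac{W\sigma^{N-1}}{1+\delta}+C_\delta(1+\eps\sigma)^{N/2}\le\Bigl(\frac W{1+\delta}+C_\delta\eps\Bigr)\sigma^{N-1}.
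$$
If $\eps_0$ is small and $k$ is large, this is at most $k$, because $k\sim W\sigma^{N-1}$.
\end{proof}

\begin{thm}\label{general}
Let $\Omega\subset\mathbb R^N$ be a bounded connected open set of class $C^\infty$ and let $M>0$. There exist $k_0\in\mathbb N$ and $c>0$ such that \eqref{introgen} holds for all $k\ge k_0$ and all admissible $\eps$.
\end{thm}

\begin{proof}
For $\eps\le\eps_0$ this follows from Lemmas~\ref{low} and \ref{high}. The admissible $\eps\ge\eps_0$ form a compact set. On this set $|A_\eps|$, and hence the two values taken by $w_\eps$, depend continuously on $\eps$. Since $w_\eps$ has mass $|\partial\Omega|$, there are finitely many bounded weights of mass at most $2|\partial\Omega|$ such that each of these $w_\eps$ is dominated by one of them. We apply Weyl's law to these weights. Uniformly in $\eps$, the number of eigenvalues of $w_\eps$ below $3\sigma/2$ is $O(\sigma^{N/2})=o(k)$ if $N\ge3$. If $N=2$, it is at most
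$$
(1+o(1))\,\frac{3\sigma}2\cdot\frac{2|\partial\Omega|}{4\pi}=\Bigl(\frac34+o(1)\Bigr)k .
$$
In both cases $\lambda_k[w_\eps]\ge3\sigma/2$ for $k$ large.
\end{proof}

\subsection{Failure of minimality for the first eigenvalue}

We denote by $\langle u\rangle_A$ the mean value of $u$ over $A$. The next construction uses a thin domain limit of the type studied in \cite{hemi}.

\begin{lem}\label{thin}
For every $N\ge2$ there exists a smooth star-shaped domain $\Omega\subset\mathbb R^N$, convex if $N\ge3$, with a Steklov eigenfunction $u$ associated with $\mu_1$ such that
\begin{equation}\label{means}
\langle u^2\rangle_\Omega>\langle u^2\rangle_{\partial\Omega}.
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1.} If $N=2$, let $\Pi=\,]-\frac12,\frac12[$, $\phi=\sin\pi x$ and $g=x^2$. If $N\ge3$, let
$$
\Pi=\{x_1,x_2>0,\ x_1+x_2<1\}\times\,]0,\tfrac12[^{N-3},\qquad\phi=\cos\pi x_1-\cos\pi x_2,\qquad g=x_1+x_2 .
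$$
In both cases the first positive Neumann eigenvalue of $\Pi$ is simple, with eigenfunction $\phi$. For the triangle this is seen by even reflection across the hypotenuse. Moreover, the mean of $\phi^2$ on $\{g=s\}$ is strictly increasing in $s$. This is clear for $N=2$, and for $N\ge3$ the mean equals $4\sin^2(\frac{\pi s}2)\,\frac1s\int_0^s\sin^2(\frac{\pi t}2)dt$. Therefore $\langle g\phi^2\rangle_\Pi>\langle g\rangle_\Pi\langle\phi^2\rangle_\Pi$.

Let $b=1+\delta g$. Let $\gamma_\delta$ be the minimum of $\int_\Pi b|\nabla\varphi|^2/\int_\Pi\varphi^2$ among the functions with zero mean. For small $\delta$ the minimizer $\phi_\delta$ is unique up to a factor and, suitably normalized, it tends to $\phi$ in $L^2(\Pi)$ as $\delta\to0$. Thus we can fix a small $\delta>0$ such that
\begin{equation}\label{cov}
\langle b\phi_\delta^2\rangle_\Pi/\langle b\rangle_\Pi>\langle\phi_\delta^2\rangle_\Pi .
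\end{equation}

{\it Step 2.} Let $P_\eta=\{(x,z):x\in\Pi,\ 0<z<\eta b(x)\}$. This set is convex if $N\ge3$. If $N=2$ it is star-shaped with respect to a ball, since $\delta$ is small. Let $u_\eta$ be any first nonconstant Steklov eigenfunction of $P_\eta$, with $\int_{\partial P_\eta}u_\eta^2=1$, and set $U_\eta(x,z)=u_\eta(x,\eta z)$ on $P_1$. As $\eta\to0$, the surface element of $\partial P_\eta$ tends uniformly to $dx$ on the top and on the bottom, and it is $O(\eta)$ on the lateral part. Testing with $\phi_\delta$ minus its boundary mean, we find
$$
\int_{P_1}\bigl(|\nabla_xU_\eta|^2+\eta^{-2}(\partial_zU_\eta)^2\bigr)\,dx\,dz\le\frac{\gamma_\delta}2+o(1).
$$
Hence, along subsequences, $U_\eta$ converges weakly in $H^1(P_1)$, and strongly in $L^2(P_1)$ and $L^2(\partial P_1)$, to a function $U=U(x)$. It satisfies $\int_\Pi U=0$, $\int_\Pi U^2=1/2$ and $\int_\Pi b|\nabla U|^2\le\gamma_\delta/2$, so it is a nonzero multiple of $\phi_\delta$. Moreover,
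$$
\langle u_\eta^2\rangle_{P_\eta}\to\langle bU^2\rangle_\Pi/\langle b\rangle_\Pi,\qquad\langle u_\eta^2\rangle_{\partial P_\eta}\to\langle U^2\rangle_\Pi .
$$
By \eqref{cov} we can fix $\eta$ such that every first eigenfunction of $P=P_\eta$ satisfies \eqref{means}.

{\it Step 3.} We approximate $P$ by smooth star-shaped domains $\Omega_j$, convex if $N\ge3$, whose radial functions converge uniformly, with gradients converging boundedly a.e. Pull back the Steklov problem of $\Omega_j$ to $P$ by the radial bi-Lipschitz map. The coefficients are uniformly elliptic and, together with the volume and surface Jacobians, they converge boundedly a.e.\ to those of the Steklov problem of $P$. By the compactness argument of Step 2, a subsequence of normalized first eigenfunctions converges in $L^2(P)$ and $L^2(\partial P)$ to a first eigenfunction of $P$. Hence \eqref{means} holds on $\Omega_j$ for some $j$.
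\end{proof}

\begin{thm}\label{counter}
For every $N\ge2$ and $M>0$ there exists a smooth star-shaped domain in $\mathbb R^N$, convex if $N\ge3$, such that $\lambda_1(\eps)<\mu_1$ for all sufficiently small $\eps>0$.
\end{thm}

\begin{proof}
Let $\Omega$ and $u$ be as in Lemma~\ref{thin}, with $\langle u^2\rangle_{\partial\Omega}=1$ and $\langle u^2\rangle_\Omega=1+\gamma$, $\gamma>0$. Then $\cD(u)=M\mu_1$ and $\langle u\rangle_{\partial\Omega}=0$. For small $\eps$ we have $\langle u^2\rangle_{A_\eps}\ge1-C_0\eps$ and $\langle u\rangle_{A_\eps}=O(\eps)$, where $C_0$ does not depend on $M$. By \eqref{dens},
$$
\int_\Omega\rho_\eps u^2dx-\frac1M\Bigl(\int_\Omega\rho_\eps u\,dx\Bigr)^2\ge M+\bigl(\gamma|\Omega|-C_0M\bigr)\eps+O(\eps^2).
$$
Dilating $\Omega$ by a factor $R$ leaves $\gamma$ unchanged and replaces $|\Omega|$ and $C_0$ by $R^N|\Omega|$ and $C_0/R$. Thus we may assume that $\gamma|\Omega|>C_0M$. Using $u-M^{-1}\int_\Omega\rho_\eps u\,dx$ as a test function, we get $\lambda_1(\eps)<\cD(u)/M=\mu_1$ for small $\eps$.
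\end{proof}

\section{Appendix}

We collect here the inequalities used above. The first is a consequence of the following theorem of Hundertmark, Lieb and Thomas \cite{hlt}: if $\mathcal V$ is a finite nonnegative measure on $\mathbb R$, the negative eigenvalues $E_j$ of $-d^2/dt^2-\mathcal V$ satisfy $\sum_j|E_j|^{1/2}\le\frac12\mathcal V(\mathbb R)$.

\begin{lem}\label{half}
Let $a\ge0$ and $0\le V\in L^1(0,\infty)$. Let $-\kappa_0^2<-\kappa_1^2<\cdots$, with $\kappa_n>0$, be the negative eigenvalues of the form $\int_0^\infty(v'^2-Vv^2)dt-av(0)^2$ with domain $H^1(0,\infty)$. Then
$$
\kappa_0+2\sum_{n\ge1}\kappa_n\le a+\int_0^\infty V\,dt,
$$
and the inequality is strict if there are at least two negative eigenvalues.
\end{lem}

\begin{proof}
Take $\mathcal V=V(|t|)dt+2a\delta_0$. The even eigenfunctions give the eigenvalues $-\kappa_n^2$. The odd ones give the eigenvalues $-\tilde\kappa_1^2<-\tilde\kappa_2^2<\cdots$ of the Dirichlet problem on the half-line. By the Min-Max Principle, $\tilde\kappa_n\ge\kappa_n$ for $n\ge1$. Equality cannot hold, because the solution decaying at infinity is unique up to a factor and cannot satisfy both boundary conditions. It remains to apply the theorem quoted above.
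\end{proof}

The next bound is due to Lorch \cite{lorch}, in terms of zeros of Bessel functions. We include a short proof.

\begin{lem}\label{lorch}
The first Dirichlet eigenvalue of the unit ball of $\mathbb R^n$ is at least $n(n+8)/4$.
\end{lem}

\begin{proof}
The function $\phi=(1-r^2)e^{-nr^2/4}$ is positive in the ball, vanishes on the boundary and satisfies
$$
-\Delta\phi=\Bigl(2n+\frac{n^2}2-\frac{n^2r^2}4\Bigr)\phi\ge\frac{n(n+8)}4\phi .
$$
Multiply by the first eigenfunction and integrate.
\end{proof}

\begin{lem}\label{elem}
For all $x\ge0$ we have $1-(1+x)e^{-x}\ge x^2/(x^2+3)$.
\end{lem}

\begin{proof}
The inequality is equivalent to $(1+x)(1+x^2/3)\le e^x$, and
$$
\sum_{j=0}^4\frac{x^j}{j!}-(1+x)\Bigl(1+\frac{x^2}3\Bigr)=\frac{x^2(x-2)^2}{24}\ge0 .\qedhere
$$
\end{proof}

\end{document}
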